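\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\del}{\partial}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp thermal bounds on Hawking radiation from rapidly evolving horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a maximum principle for the Hawking temperature of the radial modes of a massless field, without backscattering. However fast a Vaidya horizon grows or shrinks, the number of quanta in every wave packet, and the flux at every instant, stay between their thermal values at the smallest and the largest surface gravity. An evaporating horizon heats up monotonically in every mode. A local form of the bounds holds for any spherical trapping horizon and any Hadamard state, with an error that does not involve the rate of evolution.
\end{abstract}

\maketitle

Hawking's discovery that a black hole of surface gravity $\kappa$ radiates at the temperature $\kappa/2\pi$ \cite{Hawking} turned the laws of black hole mechanics \cite{BCH} into thermodynamics. His derivation concerns a hole that settles down. The mechanical laws have since been extended to trapping and dynamical horizons, which accrete and evaporate \cite{Hayward,AK}. In spherical symmetry the Kodama vector \cite{Kodama} gives such a horizon a surface gravity $\kappa(v)$ at each advanced time $v$. One would like to know what this function says about the radiation.

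Tunnelling calculations give the temperature $\kappa(v)/2\pi$ \cite{HDNVZ}, and have been extended beyond spherical symmetry \cite{ST}. Chatterjee, Chatterjee and Ghosh \cite{CCG} obtained the same value from the radial eigenmodes of the Kodama vector, assuming that $\kappa$ varies slowly, and related the flux through the horizon to its loss of radius. Kurpicz, Pinamonti and Verch \cite{KPV}, extending \cite{MP}, proved that a scaling limit of any Hadamard state at the horizon is thermal. At null infinity, Barcel\'o, Liberati, Sonego and Visser \cite{BLSV} found a Planck spectrum under an adiabatic condition, and the effect of an oscillating Vaidya mass is known to second order in the amplitude \cite{BFP}. Recently Alves \cite{Alves} adapted the method of Fredenhagen and Haag \cite{FH} to Vaidya spacetimes. He bounds a detector response on both sides by a frozen Schwarzschild response, with errors that include the variation of the geometry.

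Three difficulties remain. First, the results at finite distance are controlled only when the change of the horizon is slow or small. Secondly, the scaling limit avoids this restriction by discarding the smooth part of the two-point function, which is the part that carries the flux. Thirdly, the flux law of \cite{CCG} takes the sign of the flux as an input. The emitted flux of a conformal field is a Schwarzian derivative of the ray-tracing map \cite{DFU,Hiscock}, and for a general map it has no sign and no bound.

In this paper we obtain exact inequalities that need no small parameter. Let a Vaidya horizon evolve in any way with $0<\kappa_-\le\kappa(v)\le\kappa_+$, starting for example from the Unruh state. We show that the number $N$ of quanta emitted into any wave packet, with frequency distribution $d\mu(\omega)$, obeys
\begin{equation}\label{planck}
\int\frac{d\mu(\omega)}{e^{2\pi\omega/\kappa_-}-1}\le N\le\int\frac{d\mu(\omega)}{e^{2\pi\omega/\kappa_+}-1}.
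\end{equation}
For a conformal field of central charge $c$, the flux at every retarded time obeys
\begin{equation}\label{fluxbound}
\frac{c\,\kappa_-^2}{48\pi}\le F(u)\le\frac{c\,\kappa_+^2}{48\pi}.
\end{equation}
If the horizon only shrinks, $F$ and all occupation numbers are non-decreasing in time. These statements come from a local comparison of two-point functions, which holds near any spherical trapping horizon up to explicit terms due to the initial state and to other matter. As in \cite{CCG,BLSV}, we work with radial modes and neglect backscattering.

The argument compares the true evolution with a reference evolution through a Duhamel formula, a device also used in \cite{Alves}. The new point is that the Duhamel term has a sign, so that it need not be small. To find the sign we continue the outgoing light rays to complex radius, where their equation is of the type introduced by L\"owner \cite{Loewner23}. We then use the positivity of the difference quotient of a function that preserves the upper half-plane, which underlies his theory of monotone matrix functions \cite{Loewner34,Donoghue}.

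We first set up the geometry and the field. We then prove the positivity property and derive the temperature bounds, near the horizon and at infinity. The flux is treated last. We set $G=\hbar=1$.

Consider a future outer trapping horizon (FOTH) foliated by round spheres. On it the outgoing expansion $\theta_+$ vanishes, while $\theta_-$ and the ingoing derivative of $\theta_+$ are negative. Since $\theta_-<0$, the metric nearby can be written as
\begin{equation}\label{metric}
ds^2=-e^{2\psi}\Big(1-\frac{2\mathcal M}{r}\Big)dv^2+2e^{\psi}dv\,dr+r^2d\Omega^2,
\end{equation}
with smooth $\psi(v,r)$ and Misner-Sharp mass $\mathcal M(v,r)$. The horizon is a graph $r=2m(v)$. We normalize $v$ by $\psi=0$ on the horizon, so that the Kodama vector there is $\del_v$. Outgoing radial rays obey $dr/dv=V$, where
\begin{equation}\label{V}
V=\frac{e^{\psi}}{2}\Big(1-\frac{2\mathcal M}{r}\Big)=\frac12-\frac{m(v)}{r}+E(v,r).
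\end{equation}
The second equality defines $E$. The surface gravity is the value of $\del_rV$ on the horizon, namely $\kappa=1/(4m)+\del_rE$.

The meaning of $E$ follows from the Einstein equations \cite{Bardeen}
\begin{equation}
\del_r\psi=4\pi r\,T_{rr},\qquad \del_r\mathcal M=-4\pi r^2\,T^v{}_v .
\end{equation}
On each ingoing cone $v={\rm const}$, they determine $E$ from $m$, $T_{rr}$ and $T^v{}_v$. The ingoing flux $\del_v\mathcal M/4\pi r^2$, which drives the evolution, does not appear. When it is the only source, $E=0$ and the metric is Vaidya's, with $\kappa=1/4m$. We put no restriction on the sign or size of $\dot m=dm/dv$.

Let $\phi$ be a massless scalar field on the $(v,r)$ part of (\ref{metric}). Its outgoing part is described by $J=\del_r\phi$, which satisfies $\del_vJ+\del_r(VJ)=0$. For a complex test function $f(r)$, smooth and of compact support, put
\begin{equation}
J_v(f)=\int f J\,dr,\qquad W_v(f)=\langle J_v(f)^\dagger J_v(f)\rangle .
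\end{equation}
Let $f_s$ be the function on the cone $s$ obtained by keeping $f$ constant along outgoing rays. The field equation gives $W_s(f_s)=W_v(f)$. The state is Hadamard if, on an initial cone $v_0$, the kernel of $W_{v_0}$ differs by a smooth function from that of
\begin{equation}\label{Q}
Q(f)=-\frac1{4\pi}\iint\frac{\overline{f(r)}\,f(r')}{(r-r'+i0)^2}\,dr\,dr' .
\end{equation}
We write $W\le W'$ if $W(f)\le W'(f)$ for all $f$.

We need to know how $Q$ responds to an increasing change of coordinate $\Phi$. Integrating by parts replaces the kernel in (\ref{Q}) by $\ln(r-r'+i0)$, whose imaginary part is unchanged by $\Phi$. Hence $Q(g\circ\Phi^{-1})-Q(g)$ is the form with the smooth kernel
\begin{equation}\label{cocycle}
-\frac1{4\pi}\,\del_w\del_{w'}\ln\frac{\Phi(w)-\Phi(w')}{w-w'} .
\end{equation}
In particular, the Hadamard property is preserved by the evolution, and $Q$ is invariant under dilations. If $g$ is carried along a vector field $Y(w)\del_w$, then $Q(g)$ changes at the rate $-B[Y](g)$, where
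\begin{multline}\label{B}
B[Y](g)=\frac1{4\pi}\iint dw\,dw'\;\overline{g(w)}\,g(w')\\
\times\del_w\del_{w'}\frac{Y(w)-Y(w')}{w-w'} .
\end{multline}
The last factor equals $\int_0^1\tau(1-\tau)Y'''(\tau w+(1-\tau)w')\,d\tau$. Therefore, with $\|g\|_1=\int|g|\,dw$,
\begin{equation}\label{Bbound}
|B[Y](g)|\le\frac{1}{24\pi}\,\|g\|_1^2\,\sup|Y'''| ,
\end{equation}
the supremum being over any interval containing the support of $g$.

Our reference states are defined as follows. Call $M(v)$ a \emph{profile} if it is smooth, positive, non-increasing, and equal to a constant $M_0$ at early times. In the Vaidya spacetime of mass $M(v)$, let $U(v,r)$ be the function that is constant along outgoing rays and at early times equals the Kruskal coordinate
\begin{equation}\label{kruskal}
U=e^{-v/4M_0}\Big(\frac{r}{2M_0}-1\Big)e^{r/2M_0}.
\end{equation}
Rays traced to the past never meet $r=0$, so $U$ is defined for all $r>0$, and $U_r=\del_rU>0$. Set
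\begin{equation}\label{ref}
W^M_v(f)=Q(g),\qquad g(U(v,r))=f(r).
\end{equation}
This is the Hadamard state that evolves from the Unruh state \cite{Unruh}.

For constant $M$, the form (\ref{ref}) is independent of $v$, and we denote it by $W^M$. Outside the horizon $U=e^{-\tilde u/4M}$, with $\tilde u=v-2r-4M\ln(r/2M-1)$. If $f(r)=h(\tilde u)$ is supported there, then $W^M(f)$ is the Planck form
\begin{equation}\label{P}
P_\kappa(h)=\frac1{4\pi}\int_{-\infty}^{\infty}\frac{\omega\,|\hat h(\omega)|^2}{e^{2\pi\omega/\kappa}-1}\,d\omega ,
\end{equation}
where $\kappa=1/4M$ and $\hat h(\omega)=\int h(u)e^{-i\omega u}du$.

Changing the mass changes the ray velocity by a multiple of $r^{-1}\del_r$. In the coordinate $w=U(v,r)$ this vector field is $X_v(w)\del_w$, with $X_v=U_r/r$. We now show that \emph{for every profile, every $v$ and every test function $g$ on the interval $I_v=\{U(v,r):r>0\}$,}
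\begin{equation}\label{pos}
B[X_v](g)\ge0 .
\end{equation}

The function $(r/2M_0-1)e^{r/2M_0}$ has a holomorphic inverse on a small disc about $0$, taking $0$ to $2M_0$. This inverse is univalent, and real and increasing on the real axis, so it preserves the sign of the imaginary part. For any complex $w$ and all sufficiently early $v$, we use it to solve $U(v,R)=w$ for $R(v,w)$. We continue $R$ to later times by the ray equation
\begin{equation}\label{complexray}
\dot R=\frac12-\frac{M(v)}{R}.
\end{equation}
Let $\im w>0$ and $y=\im R$. Then $y>0$ at early times, and $\dot y=My/|R|^2$. So $y$ increases and $R$ stays away from the pole. The solution therefore exists for all $v$ and is holomorphic in $w$, with $R_w=\del_wR\neq0$. For $w\in I_v$ the solution is a real ray that stays positive up to the time $v$, so $R(v,\cdot)$ is also holomorphic near $I_v$. On $I_v$ it is the inverse of $U(v,\cdot)$. Thus $X_v=1/(RR_w)$ continues holomorphically from $I_v$ to the upper half-plane.

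From (\ref{complexray}) we have $\dot R_w=MR_w/R^2$. At fixed $w$ this gives
\begin{align}
\frac{d}{dv}\ln X_v&=-\frac1{2R},\label{logX}\\
\frac{d}{dv}\ln(R-2M)&=\frac1{2R}-\frac{2\dot M}{R-2M}.\label{logR}
\end{align}
Put $\alpha=\arg X_v$ and $\beta=\arg(R-2M)$, so that $0<\beta<\pi$. At early times $X_v=e^{(2R-v)/4M_0}/4M_0^2$. Hence, as $v\to-\infty$, we have $\beta\to\arg w$, and we may choose the branch with $\alpha\to0$. The imaginary parts of (\ref{logX}) and (\ref{logR}) yield
\begin{equation}
\dot\alpha=\frac{y}{2|R|^2}>0,\qquad \dot\alpha+\dot\beta=\frac{2\dot M\,y}{|R-2M|^2}\le0 .
\end{equation}
It follows that
\begin{equation}
0<\alpha<\alpha+\beta\le\arg w<\pi .
\end{equation}
So $X_v$ maps the upper half-plane into itself. (For constant $M$ this is a known property of the Lambert function \cite{KJC}.)

By Nevanlinna's theorem \cite{Donoghue}, any holomorphic map of the upper half-plane into itself has the form
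\begin{equation}
a_0+a_1w+\int\Big(\frac1{t-w}-\frac{t}{1+t^2}\Big)d\nu(t),
\end{equation}
with $a_0$ real, $a_1\ge0$, and a positive measure $\nu$ such that $\int d\nu/(1+t^2)<\infty$. The measure vanishes on any open interval across which the map continues with real values, here on $I_v$. Substitution in (\ref{B}) gives
\begin{equation}
B[X_v](g)=\frac1{4\pi}\int d\nu(t)\,\Big|\int\frac{g(w)\,dw}{(t-w)^2}\Big|^2 ,
\end{equation}
which proves (\ref{pos}).

Let us now return to the general metric (\ref{metric}), with any Hadamard state, and compare it with a profile at equal $(v,r)$. Transport $f$ along the true rays, and define $g_s$ by $g_s(U(s,r))=f_s(r)$. In the coordinate $w$, the true rays move with velocity
\begin{equation}
(\del_s+V\del_r)U=(M-m)X_s+EU_r .
\end{equation}
Since $W_s(f_s)$ is constant and $W^M_s(f_s)=Q(g_s)$, we obtain the exact identity
\begin{align}\label{duhamel}
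W_v(f)-W^M_v(f)={}&W_{v_0}(f_{v_0})-W^M_{v_0}(f_{v_0})\nonumber\\
&+\int_{v_0}^v(M-m)\,B[X_s](g_s)\,ds\nonumber\\
&+\int_{v_0}^vB[EU_r](g_s)\,ds .
\end{align}
Together with (\ref{pos}), it gives a comparison principle. \emph{Let $E=0$, let $m$ be any smooth positive function, and let $M$ be a profile. If $m\le M$ on $[v_0,v]$ and $W_{v_0}\ge W^M_{v_0}$, then $W_v\ge W^M_v$. The same holds with all three inequalities reversed.} The test functions may straddle the horizon, so the correlations between Hawking quanta and their partners are included.

The local temperature bounds follow by taking constant profiles. \emph{Consider any spherical FOTH with $M_1\le m\le M_2$ on $[v_0,v]$. Suppose that during this time it lies in a region $0<a<r<b$ on whose closure $\del_rV\ge\lambda>0$. Then, for every Hadamard state and every $f$ supported in $(a,b)$,}
\begin{gather}
W^{M_2}(f)-\delta\le W_v(f)\le W^{M_1}(f)+\delta,\label{local}\\
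\delta=\|f\|_1^2\Big(A\,e^{-2\lambda(v-v_0)}+\frac{C\epsilon}{\lambda}\Big).\label{delta}
\end{gather}
Here $A$ is the largest modulus on $[a,b]^2$ of the smooth kernels $W_{v_0}-W^{M_i}$, $i=1,2$. The number $\epsilon$ is the largest value of $r^j|\del_r^jE|$, $0\le j\le3$, in the region. The constant $C$ depends only on $a,b,M_1,M_2$. The condition on $\del_rV$ is the outer condition, extended from the horizon to the region.

To prove this, note that $V<0$ at $r=a$ and $V>0$ at $r=b$, so rays traced to the past remain in the region. They converge at a rate of at least $\lambda$, whence
\begin{equation}
\|f_s\|_1\le e^{-\lambda(v-s)}\|f\|_1 .
\end{equation}
This bounds the first line of (\ref{duhamel}) by the first term of (\ref{delta}). The second line is non-positive for $M=M_1$ and non-negative for $M=M_2$, and we drop it. To the third line we apply (\ref{Bbound}). The factor $e^{-s/4M}$ in $U$ cancels between $\|g_s\|_1^2$ and the third derivative. That derivative is a linear combination of the $\del_r^jE$, $j\le3$, with coefficients bounded on $[a,b]$. The integrand is therefore at most $2C\epsilon\|f_s\|_1^2$ in modulus, and integration gives (\ref{delta}).

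No time derivative of the metric occurs in (\ref{delta}). For $E=0$ the error is only the fading memory of the initial state. If $m$ changes little over many times $1/\lambda$, and $\epsilon$ is small, both bounds approach the Unruh state of the current mass, and the temperature $\kappa(v)/2\pi$ of \cite{CCG} is recovered. Applying (\ref{local}) to a Schwarzschild hole in its Unruh state, with $v_0\to-\infty$, also shows that $W^M$ decreases as the constant $M$ increases.

The bounds are optimal. They are attained for $m=M_1$ and $m=M_2$, and knowing the current value of $\kappa$ does not narrow them. Indeed, let a Vaidya hole in the Unruh state have mass $M_1$ until the time $v-\tau$, and then move to any value in $[M_1,M_2]$. By (\ref{duhamel}), $W_v(f)\to W^{M_1}(f)$ as $\tau\to0$, and likewise for $M_2$. At finite distance, therefore, the law $T=\kappa(v)/2\pi$ fails for rapid evolution, and (\ref{local}) takes its place. The term in $\epsilon$ is needed as well. A brief, weak pulse $E$ supported away from the horizon leaves $m$ and $\kappa$ constant. Yet it changes $W_v$ at first order and with either sign, because $B[Y]$ vanishes identically only when $Y'''=0$.

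Next we carry the bounds to infinity. From here on let $E=0$ and $0<M_1\le m\le M_2$ for all $v\ge v_0$, and put $\kappa_-=1/4M_2$, $\kappa_+=1/4M_1$. The mass need not tend to a limit. A ray that reaches $r>2M_2$ escapes, with $\dot r\ge\frac12-M_2/r$. The separation of neighbouring escaping rays grows, from $(v,r)$ to infinity, by the factor $e^\Lambda$, where
\begin{equation}\label{Lambda}
\Lambda(v,r)=\int_v^\infty\frac{m(s)}{r(s)^2}\,ds\le-\ln\Big(1-\frac{2M_2}{r}\Big).
\end{equation}
The inequality holds for $r>2M_2$. As $r(s)$ grows linearly, the integral and its derivatives with respect to the initial radius converge locally uniformly. We may thus define a smooth retarded time $u$, constant along the rays, by
\begin{equation}\label{u}
\del_ru=-2e^{\Lambda},\qquad \del_vu=2Ve^{\Lambda}.
\end{equation}
By (\ref{Lambda}), $du\to dv-2dr$ as $r\to\infty$, uniformly in $v$. So $u$ is the proper time of distant Kodama observers.

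On the cone $v_0$ the escaping rays fill a half-line $r>r_e$. The ray through $r_e$ stays between $2M_1$ and $2M_2$. Its separation from the ray through $r>r_e$ diverges with time, and is bounded by $\int_{r_e}^re^\Lambda dr$. Hence $u\to+\infty$ as $r\to r_e$, and $u$ takes all real values. For a test function $h(u)$ we put $f_v(r)=h(u(v,r))$ and $W_{\rm out}(h)=W_v(f_v)$, which is independent of $v$.

Suppose that $W^{M_2}\le W_{v_0}\le W^{M_1}$, as is true for the Unruh state of any mass in $[M_1,M_2]$. The comparison principle gives the same inequalities on every later cone. As $v\to\infty$ the support of $f_v$ moves to infinite radius. On it, for either reference mass,
\begin{equation}
\frac{d\tilde u}{du}=\Big(1-\frac{2M_i}{r}\Big)^{-1}e^{-\Lambda}\to1
\end{equation}
uniformly. As a function of $\tilde u$, and up to a translation, $f_v$ therefore tends to $h$ together with its first derivative, with bounded support. The form $P_\kappa$ is translation invariant and continuous in the Sobolev norm $H^1$. We conclude that
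\begin{equation}\label{out}
P_{\kappa_-}(h)\le W_{\rm out}(h)\le P_{\kappa_+}(h).
\end{equation}
For any other Hadamard state, (\ref{duhamel}) adds an error of at most $A\|f_{v_0}\|_1^2$, with $A$ taken on the support of $f_{v_0}$. This error tends to zero when $h$ is translated to late times, since that support shrinks to the point $r_e$.

By (\ref{out}), the positive form $W_{\rm out}$ is continuous in $H^1$, so it extends to Schwartz functions. Let $\hat h$ be supported at positive frequencies, and let $d\mu=\omega|\hat h|^2d\omega/4\pi$ have total mass one. The smeared field is then the annihilation operator of a normalized wave packet, $N=W_{\rm out}(h)$ is its occupation number, and (\ref{out}) becomes (\ref{planck}). \emph{Every wave packet, whatever its frequency and duration, thus has an effective temperature between $\kappa_-/2\pi$ and $\kappa_+/2\pi$.} If its frequencies lie in $[\omega_1,\omega_2]$, the ratio of excitation to de-excitation for a detector coupled to it satisfies
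\begin{equation}
e^{-2\pi\omega_2/\kappa_-}\le\frac{N}{N+1}\le e^{-2\pi\omega_1/\kappa_+}.
\end{equation}
This is the counterpart, for arbitrary evolution, of the Boltzmann weight found in \cite{CCG}.

More can be said when the horizon only shrinks. Let $m$ itself be a profile, bounded away from zero, and let the field start in the Unruh state, so that $W_v=W^m_v$. For $t>0$ the mass function $m(\cdot+t)$ lies below $m$, and its state on the cone $v$ is $W_{v+t}$. The two states agree at early times. The comparison principle, with $m$ as the profile, gives
\begin{equation}\label{mono}
W_v\le W_{v+t}.
\end{equation}
Comparison with the constant profile $m(v)$ shows also that $W_v$ lies below the Unruh state of the current mass. In this sense $\kappa(v)/2\pi$ is an exact upper bound on the temperature of an evaporating horizon.

To take (\ref{mono}) to infinity, apply it to $f_v$. This gives $W_{\rm out}(h)\le W_{\rm out}(h_v)$, where $h_v$ is defined by $h_v(u(v+t,r))=h(u(v,r))$. By (\ref{Lambda}) and (\ref{u}), $h_v$ tends to $h(\cdot-t)$ in $H^1$ as $v\to\infty$. Therefore
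\begin{equation}\label{monoout}
W_{\rm out}(h)\le W_{\rm out}\big(h(\cdot-t)\big).
\end{equation}
\emph{For any law of evaporation, delaying a wave packet never lowers its occupation number.}

We now calculate the flux, again for general $m$ with $M_1\le m\le M_2$. The field may here be any two-dimensional conformal field, with $c>0$. Its expected stress tensor $t_{ab}$ is conserved and has the anomalous trace $t^a{}_a=cm/6\pi r^3$ \cite{DFU,CF}. The radial component of the conservation law is
\begin{equation}
(\del_v+V\del_r+2\,\del_rV)\,t_{rr}=-\tfrac12\,\del_r\,t^a{}_a .
\end{equation}
Writing $t_{rr}=c\,\sigma/48\pi$, we have along each outgoing ray
\begin{equation}\label{sigma}
\frac{d\sigma}{dv}+\frac{2m}{r^2}\,\sigma=\frac{12m}{r^4}.
\end{equation}
In the vacuum defined by a ray label $U$, $\sigma$ is $-2$ times the Schwarzian derivative of $U$ with respect to the affine parameter $r$. For the Unruh state of mass $M$, (\ref{kruskal}) gives $\sigma=\sigma_k$ with $k=1/4M$, where
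\begin{equation}
\sigma_k(r)=4k^2+\frac{4k}{r}+\frac3{r^2}.
\end{equation}
For constant $k$, substitution in (\ref{sigma}) yields
\begin{equation}\label{diff}
\Big(\frac{d}{dv}+\frac{2m}{r^2}\Big)(\sigma-\sigma_k)=\frac{4m(2kr+3)}{r^3}\,(\kappa-k).
\end{equation}
The right side is non-negative for $k=\kappa_-$ and non-positive for $k=\kappa_+$. So if $\sigma_{\kappa_-}\le\sigma\le\sigma_{\kappa_+}$ initially, as we now assume, this remains true at all later times.

We can then define a flux temperature $k(v,r)/2\pi$ by $\sigma=\sigma_k$, with $\kappa_-\le k\le\kappa_+$. For this variable $k$, the right side of (\ref{diff}) equals $\del_k\sigma_k\,dk/dv$. Since $\del_k\sigma_k=4(2kr+1)/r$, we find
\begin{equation}\label{newton}
\frac{dk}{dv}=\Gamma\,(\kappa-k),\qquad \Gamma=\frac{m}{r^2}\,\frac{2kr+3}{2kr+1}.
\end{equation}
\emph{Along each outgoing ray, the flux temperature relaxes towards $\kappa(v)/2\pi$ by an exact law of cooling.} The rate lies between $m/r^2$ and $3m/r^2$. On an escaping ray it is integrable, so $k$ has a limit
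\begin{equation}\label{average}
k_\infty(u)=\gamma(v_0)\,k|_{v_0}+\int_{v_0}^\infty\Gamma(s)\,\gamma(s)\,\kappa(s)\,ds,
\end{equation}
where $\gamma(s)=\exp(-\int_s^\infty\Gamma)$. The weights in (\ref{average}) are positive and sum to one. The flux at infinity is
\begin{equation}\label{flux}
F(u)=\lim_{v\to\infty}\frac{t_{rr}}{(\del_ru)^2}=\frac{c}{48\pi}\,k_\infty(u)^2 ,
\end{equation}
which proves (\ref{fluxbound}). In particular the flux is strictly positive at every instant, even when the mass changes abruptly. A smooth change $\Delta\sigma$ of the initial data adds $c\,e^{-2\Lambda}\Delta\sigma/192\pi$ to $F$, evaluated on the cone $v_0$. This vanishes as $u\to\infty$, because the rays then stay near the ray through $r_e$ for ever longer times, and $\Lambda\to\infty$.

For the evaporating horizon of (\ref{mono}), the flux is monotonic too. By (\ref{cocycle}), the kernel of $W_v-Q$ has the diagonal value $\sigma/48\pi$. A smooth positive kernel is non-negative on the diagonal, so (\ref{mono}) implies $k(v,r)\le k(v+t,r)$. By (\ref{newton}), $k(v,r)$ differs from $k_\infty(u(v,r))$ by at most $3\Lambda(\kappa_+-\kappa_-)$. Letting $v\to\infty$ along a ray, and using (\ref{Lambda}), (\ref{u}) and the continuity of $k_\infty$, we obtain
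\begin{equation}
F(u)\le F(u+t).
\end{equation}
Since $\sigma$ does not depend on $c$, this holds for every conformal field.

Two restrictions on these results should be kept in mind. The first is that we have treated radial modes without backscattering. The results of \cite{KPV,Alves} concern the full four-dimensional field and are more general in that respect; we have proved nothing about grey-body factors or higher partial waves. The second is that the metric is prescribed. We have not solved the back-reaction problem, but the inequalities apply to whatever mass function results from it. The local bound (\ref{local}) holds for a general FOTH and is informative when $\epsilon$ is small. The statements at infinity require the Vaidya form all the way out and a mass bounded away from zero, so they do not describe the end point of evaporation.

The method is not tied to four dimensions. In $n+3$ dimensions the Vaidya rays obey $\dot r=\frac12(1-M(v)/r^n)$, for a suitably normalized mass. One takes $X_v=U_r/r^n$ and follows $z=R^n$ in the upper half-plane, where $\im z$ again increases. The logarithmic derivatives of $X_v$ and $z-M$ are $-n/2R$ and $n/2R-\dot M/(z-M)$. The proof of (\ref{pos}), and with it the comparison principle, then goes through as before.

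It would be interesting to know whether an accreting horizon cools monotonically in every mode. Our proof uses $\dot M\le0$ and does not decide this. Another open question is whether some form of (\ref{planck}) survives backscattering, when the moving potential barrier can itself create particles.

\end{document}
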